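\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Quo}{\operatorname{Quo}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Sa}{{\mathcal S}}
\newcommand{\Sal}{{\mathcal S}_{\mathrm a}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\dm}{/\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf The First Isomorphism Theorem\\[4pt]
for Association Schemes, by Relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

\begin{abstract}
French proved a first isomorphism theorem for admissible morphisms of finite association schemes. We give a shorter proof that uses only the definitions. A morphism $\phi$ with underlying map of points $f$ is admissible exactly when $sf=f\phi(s)$, as binary relations, for each scheme element $s$. Each of the three assertions of the theorem comes from this equation by a one-line calculation. We also give short proofs of French's results on thin radicals, thin quotients and adjacency algebras, and recover his form of Hanaki's theorem on products of characters.
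\end{abstract}

\section{Introduction}

Much of the elementary theory of groups carries over to association schemes, with closed subsets in the role of subgroups; Zieschang's book \cite{PHZ} develops this analogy at length. Morphisms require some care. In the category studied by Hanaki \cite{Han}, the image of a morphism need not be a subscheme. French \cite{Fr} repaired this by restricting to \emph{admissible} morphisms. His first isomorphism theorem \cite[Theorem 4.5]{Fr} says that such a morphism has a normal kernel, that its image is a subscheme, and that it induces an isomorphism from the quotient by the kernel onto the image.

French treats the image and the kernel by two separate arguments, each lifting a configuration of points from the target to the source. For the isomorphism itself, he shows that admissible morphisms are homomorphisms in Zieschang's sense and then invokes the homomorphism theorem \cite[Theorem 5.3.2]{PHZ}. Admissible morphisms have since been extended to schemoids by Kuribayashi and Matsuo \cite{KM} and to coherent configurations by Lachman, Jen\v{c}a and Jen\v{c}ov\'a \cite{LJJ}, and Jun \cite{Jun} has related them to hypergroups. We know of no proof of the isomorphism theorem in the literature that is simpler than the original one.

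In this paper, we treat the map of points as one more binary relation, which can be multiplied with the elements of both schemes. Section \ref{sec:background} fixes the notation, and in Section \ref{sec:admissible} we write admissibility as an equation. In Section \ref{sec:first}, we obtain the whole theorem from that equation. Multiplying it on the right by the converse of the map gives normality of the kernel, taking its union over all scheme elements gives the image, and multiplying it on the left by the converse gives the isomorphism. The proof needs neither the homomorphism theorem nor the notion of a homomorphism, and it applies to infinite schemes as well.

The remaining sections cover the other results announced in the abstract of \cite{Fr}. In Section \ref{sec:thin}, we derive the two adjunctions between schemes and groups. In Section \ref{sec:adjalg}, a matrix form of our equation shows that the adjacency algebra is a functor, without the double count of \cite[Lemma 6.3]{Fr}. Section \ref{sec:Hopf} records the application to representations. The ideas that we borrow are credited where they are used.

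\section{Background on relations and association schemes}\label{sec:background}

We begin with the definitions, phrased in terms of binary relations. Sets of points are finite and nonempty, except in Remark \ref{rem:infinite}.

\begin{notn}
For relations $a\subseteq X\times Y$ and $b\subseteq Y\times W$, put
\[ab=\{(x,w):(x,y)\in a\text{ and }(y,w)\in b\text{ for some }y\},\qquad
a^*=\{(y,x):(x,y)\in a\}.\]
This product is associative, distributes over unions, and satisfies $(ab)^*=b^*a^*$. We write $xa=\{y:(x,y)\in a\}$, and $Va=\bigcup_{x\in V}xa$ for $V\subseteq X$. The identity relation on $X$ is $1_X$, or just $1$.

A function $f:X\to Y$ is identified with its graph, so $fg$ means ``first $f$, then $g$.'' For $a\subseteq X\times X$, the definition of the product gives
\begin{equation}\label{eqn:function}
ff^*=\{(x,x'):f(x)=f(x')\},\qquad f^*f=1_{f(X)},\qquad f^*af=(f\times f)(a).
\end{equation}
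\end{notn}

\begin{defn}
A \emph{scheme} on $X$ is a partition $S$ of $X\times X$ into nonempty relations such that $1_X\in S$, $s^*\in S$ for all $s\in S$, and, for all $p,q,r\in S$, the number $a_{pq}^r=|xp\cap x'q^*|$ is the same for every $(x,x')\in r$.
\end{defn}

The \emph{valency} $n_s=|xs|=a_{ss^*}^1$ does not depend on $x$, so it is positive. Thus, for each $x\in X$,
\begin{equation}\label{eqn:row}
\text{the sets $xs$, for $s\in S$, are nonempty and partition $X$.}
\end{equation}
We identify a subset of $S$ with the union of its members. The relation $pq$ is the union of those $r\in S$ with $a_{pq}^r>0$. Hence the product of two subsets of $S$ is again a subset of $S$, namely their usual complex product.

\begin{defn}\label{def:closed}
A subset $K\subseteq S$ is \emph{closed} if it is an equivalence relation on $X$. Its classes $xK$ are the \emph{geometric cosets} of $K$, and they form the set $X/K$. A closed subset $K$ is \emph{normal} if $sK=Ks$ for every $s\in S$.
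\end{defn}

In \cite{Fr}, a nonempty subset $K$ is called closed if $KK=K$. Equivalence relations certainly have this property. Conversely, if $KK=K$ and $x'\in xK$, then $x'K\subseteq xK$, with equality because the two sets have the same size. So $x'\in x'K$, whence $1\in K$ and $x\in x'K$. The definitions therefore agree.

\begin{defn}
Let $K\subseteq S$ be closed. The \emph{subscheme} on a geometric coset $Z$ of $K$ is $K_Z=\{k_Z:k\in K\}$, where $k_Z=k\cap(Z\times Z)$. The \emph{quotient} of $S$ by $K$ is $S\dm K=\{s^K:s\in S\}$, where $s^K=\{(xK,x'K):(x,x')\in s\}$.
\end{defn}

Since $zk\subseteq Z$ for $z\in Z$ and $k\in K$, we have $k_Z=1_Zk\neq\emptyset$, and $K_Z$ is a scheme on $Z$ with structure constants inherited from $S$. The quotient $S\dm K$ is always a scheme on $X/K$ \cite[Theorem 4.1.3]{PHZ}. For the quotients in the isomorphism theorem, this fact will come out of the proof.

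\begin{defn}
Let $S$ and $T$ be schemes on $X$ and $Y$. A \emph{morphism} $\phi$ from $S$ to $T$ consists of a \emph{point map} $f:X\to Y$ and a function $\phi:S\to T$ such that $(f\times f)(s)\subseteq\phi(s)$ for all $s\in S$. Its \emph{kernel} is $\ker\phi=\{s\in S:\phi(s)=1\}$.
\end{defn}

As $T$ is a partition, every morphism satisfies $\phi(1)=1$ and $\phi(s^*)=\phi(s)^*$. An \emph{isomorphism} is an invertible morphism. It amounts to a bijection $f$ such that $f\times f$ carries the members of $S$ onto the members of $T$.

\section{Admissible morphisms}\label{sec:admissible}

In this section, we turn French's condition into an equation and check it for the maps that occur in the isomorphism theorem. Throughout the rest of the paper, $S$ and $T$ are schemes on $X$ and $Y$.

\begin{defn}[{\cite[Definition 3.1]{Fr}}]
A morphism $\phi:S\to T$ with point map $f$ is \emph{admissible} if, whenever $(f(x),y)\in\phi(s)$, some $x'\in xs$ has $f(x')=y$.
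\end{defn}

\begin{lem}\label{lem:key}
Functions $f:X\to Y$ and $\phi:S\to T$ form an admissible morphism if and only if
\begin{equation}\label{eqn:key}
sf=f\phi(s)\qquad\text{for all }s\in S.
\end{equation}
\end{lem}

\begin{proof}
A pair $(x,y)$ lies in $sf$ when $y=f(x')$ for some $x'\in xs$, and it lies in $f\phi(s)$ when $(f(x),y)\in\phi(s)$. So the inclusion $\subseteq$ is the definition of a morphism, and $\supseteq$ is the definition of admissibility.
\end{proof}

If $\phi$ and $\psi$ are composable admissible morphisms with point maps $f$ and $g$, then $sfg=f\phi(s)g=fg\,\psi(\phi(s))$. Identities satisfy \eqref{eqn:key} too, so schemes and admissible morphisms form a category $\Sa$.

\begin{lem}\label{lem:examples}
The following morphisms are admissible:
\begin{enumerate}
\item every isomorphism;
\item the inclusion $\iota_Z:U_Z\to T$ of a subscheme, given by $z\mapsto z$ and $u_Z\mapsto u$;
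\item the projection $\pi_K:S\to S\dm K$, given by $x\mapsto xK$ and $s\mapsto s^K$, when $K$ is normal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be the point map in each case. For an isomorphism $\phi$, we have $f\phi(s)=ff^*sf=sf$. For an inclusion, $u_Zf$ and $fu$ both equal $1_Zu$. For a projection, $ff^*=K$ and $Kf=f$, so $fs^K=ff^*sf=Ksf=sKf=sf$.
\end{proof}

\begin{rem}
The language used here is classical. The identities \eqref{eqn:function} belong to the calculus of relations; see Riguet \cite{Rig}. Closed subsets are routinely treated as equivalence relations in the theory of coherent configurations \cite{CP}. The two inclusions in \eqref{eqn:key} are the ``forth'' and ``back'' conditions defining a bounded morphism in modal logic \cite[Section 2.1]{BRV}. What we offer is the use of this language in the proofs below.
\end{rem}

\section{First isomorphism theorem}\label{sec:first}

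In this section, we prove French's theorem, with one lemma for each of its assertions. Fix an admissible morphism $\phi:S\to T$ with point map $f$, and put
\[K=\ker\phi,\qquad U=\{\phi(s):s\in S\},\qquad Z=f(X).\]

\begin{lem}\label{lem:image}
The subset $U$ of $T$ is closed, and $Z$ is one of its geometric cosets.
\end{lem}

\begin{proof}
The union of \eqref{eqn:key} over all $s\in S$ reads $X\times Z=fU$. In other words, $zU=Z$ for every $z\in Z$. For such a point $z$,
\[zUU=ZU=Z=zU.\]
By \eqref{eqn:row}, a subset $P\subseteq T$ is determined by $zP$, so $UU=U$. Also $1\in U$ and $U^*=U$. Hence $U$ is an equivalence relation with $Z$ as a class.
\end{proof}

We write $\im\phi$ for the subscheme $U_Z$.

\begin{lem}\label{lem:kernel}
The kernel $K$ is a normal closed subset of $S$, and its geometric cosets are the nonempty fibers of $f$.
\end{lem}

\begin{proof}
A pair $(x,x')\in s$ has $f(x)=f(x')$ exactly when $\phi(s)=1$. Thus $K=ff^*$, the equivalence relation whose classes are the nonempty fibers of $f$. Applying \eqref{eqn:key} to $s^*$ and taking converses gives $f^*s=\phi(s)f^*$. Therefore
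\[sK=sff^*=f\phi(s)f^*=ff^*s=Ks.\qedhere\]
\end{proof}

\begin{lem}\label{lem:induced}
The rules $xK\mapsto f(x)$ and $s^K\mapsto\phi(s)_Z$ define an isomorphism $\bar\phi:S\dm K\to\im\phi$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:kernel}, the first rule is a bijection $b:X/K\to Z$. By the definition of $s^K$, together with \eqref{eqn:function} and \eqref{eqn:key},
\[(b\times b)(s^K)=(f\times f)(s)=f^*sf=f^*f\phi(s)=1_Z\phi(s)=\phi(s)_Z.\]
So the bijection $b\times b$ carries the members of $S\dm K$ onto the members of the scheme $U_Z$, according to the second rule. It follows that $S\dm K$ is a scheme and that $\bar\phi$ is a well-defined isomorphism.
\end{proof}

The composite $\iota_Z\circ\bar\phi\circ\pi_K$ sends $x$ to $f(x)$ and $s$ to $\phi(s)$, so it equals $\phi$. This completes the proof of the following theorem.

\begin{thm}[{French \cite[Theorem 4.5]{Fr}}]\label{thm:first}
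Let $\phi:S\to T$ be an admissible morphism with point map $f:X\to Y$, kernel $K$, and $Z=f(X)$. Then:
\begin{enumerate}
\item $K$ is closed and normal in $S$;
\item $\im\phi=\{\phi(s)_Z:s\in S\}$ is a subscheme of $T$;
\item $xK\mapsto f(x)$ and $s^K\mapsto\phi(s)_Z$ define an isomorphism $\bar\phi:S\dm K\to\im\phi$, and $\phi=\iota_Z\circ\bar\phi\circ\pi_K$.
\end{enumerate}
\end{thm}

By Lemma \ref{lem:examples}, all three factors of $\phi$ lie in $\Sa$.

\begin{rem}\label{rem:infinite}
Finiteness plays no part in the proof. With closed subsets understood as in Definition \ref{def:closed}, Theorem \ref{thm:first} therefore holds for schemes on arbitrary nonempty sets, the structure constants being cardinal numbers.
\end{rem}

\section{Thin radicals and thin quotients}\label{sec:thin}

In this section, we obtain the adjunctions of \cite[Propositions 5.3 and 5.5]{Fr} by describing the morphisms into and out of the scheme of a group.

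An element $s\in S$ is \emph{thin} if $n_s=1$. It is then a function on $X$, which is surjective by \eqref{eqn:row} and so is a permutation, with inverse $s^*$. A product of thin elements is both a permutation and a union of members of $S$, so it is a single member by \eqref{eqn:row}. The thin elements thus form a group $\Rad(S)$, the \emph{thin radical}. We call $S$ \emph{thin} if $S=\Rad(S)$.

For a finite group $G$, the right translations $x\mapsto xg$ form a thin scheme $S(G)$ on $G$. We identify its elements with those of $G$.

A closed subset $L\subseteq S$ is \emph{strongly normal} if $s^*Ls\subseteq L$ for all $s\in S$. Equality then holds, as $L\subseteq s^*(sLs^*)s\subseteq s^*Ls$. The intersection $N$ of all such subsets is again one, the \emph{thin residue} of $S$. If $h:X\to X/N$ is the projection, then
\[(s^N)^*s^N=h^*s^*Nsh\subseteq h^*Nh=1,\]
so $s^N$ has valency $1$. Hence $S\dm N$ is thin. Its group of elements is the \emph{thin quotient} $\Quo(S)$.

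Let $\G$ be the category of finite groups. The category $\Sal$ is obtained from $\Sa$ by forgetting point maps: its morphisms are the functions $S\to T$ that belong to some admissible morphism.

\begin{defn}
A \emph{grading} of $S$ by a group $G$ is a function $\gamma:S\to G$ such that $\gamma(r)=\gamma(p)\gamma(q)$ whenever $r\in pq$.
\end{defn}

A grading satisfies $\gamma(1)=1$, and $\gamma(s^*)=\gamma(s)^{-1}$ because $1\in ss^*$.

\begin{lem}\label{lem:into}
Every morphism into a thin scheme $T$ is admissible, and is a grading by the group $T$. For a finite group $G$, the set $\Hom_{\Sal}(S,S(G))$ consists of all gradings of $S$ by $G$.
\end{lem}

\begin{proof}
Let $\phi:S\to T$ have point map $f$. The set $f(xs)$ is a nonempty subset of the singleton $f(x)\phi(s)$, so the two are equal and $\phi$ is admissible. Applying $f$ to three points that witness $r\in pq$ shows that $\phi(r)\in\phi(p)\phi(q)$; this holds for any morphism. As $T$ is thin, $\phi$ is a grading.

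Conversely, given a grading $\gamma$ by $G$, fix $x_0\in X$ and set $f(x)=\gamma(p)$ for $x\in x_0p$. If $x\in x_0p$, $x'\in x_0r$ and $(x,x')\in s$, then $r\in ps$, so $f(x')=f(x)\gamma(s)$. Thus $f$ and $\gamma$ form a morphism into $S(G)$.
\end{proof}

In particular, a group homomorphism $G\to H$, used on both points and elements, is an admissible morphism $S(G)\to S(H)$. This gives a functor $\G\to\Sa$, and hence a functor $S_a:\G\to\Sal$.

\begin{lem}\label{lem:outof}
Every admissible morphism $\phi:S\to T$ restricts to a homomorphism $\Rad(\phi):\Rad(S)\to\Rad(T)$. For a finite group $G$, the set $\Hom_{\Sal}(S(G),T)$ consists of all homomorphisms $G\to\Rad(T)$.
\end{lem}

\begin{proof}
If $s$ is thin, then $f(x)\phi(s)=f(xs)$ is a singleton, so $\phi(s)$ is thin. For thin $p$ and $q$, the relation $\phi(pq)\in\phi(p)\phi(q)$ is therefore an equality in $\Rad(T)$.

Conversely, given a homomorphism $\theta:G\to\Rad(T)$, fix $y_0\in Y$ and let $f(x)$ be the point of $y_0\theta(x)$, for $x\in G$. For $g\in S(G)$, both $gf$ and $f\theta(g)$ are the function taking $x$ to the point of $y_0\theta(xg)$. So \eqref{eqn:key} holds.
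\end{proof}

\begin{lem}\label{lem:universal}
The map $S\to\Quo(S)$, $s\mapsto s^N$, is a grading. Every grading $\gamma:S\to G$ has the form $\gamma(s)=\bar\gamma(s^N)$ for a unique homomorphism $\bar\gamma:\Quo(S)\to G$.
\end{lem}

\begin{proof}
The first claim is Lemma \ref{lem:into} for the projection onto $S\dm N$. The grading rule shows that $L=\gamma^{-1}(1)$ contains $1$, $L^*$, $LL$ and every $s^*Ls$. So $L$ is closed and strongly normal, and $N\subseteq L$. If $p^N=q^N$, then $p\in NqN$ by the definition of these relations, whence $\gamma(p)=\gamma(q)$. Thus the formula defines a unique function $\bar\gamma$. For arbitrary $p,q\in S$, choosing $r\in pq$ gives $\bar\gamma(p^Nq^N)=\gamma(r)=\bar\gamma(p^N)\bar\gamma(q^N)$.
\end{proof}

\begin{prop}
The constructions $\Quo$ and $\Rad$ are functors $\Sal\to\G$. They are respectively left and right adjoint to $S_a$.
\end{prop}

\begin{proof}
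Let $\phi:S\to T$ be admissible, and let $M$ be the thin residue of $T$. By Lemmas \ref{lem:into} and \ref{lem:universal}, the grading $s\mapsto\phi(s)^M$ induces a homomorphism $\Quo(\phi):s^N\mapsto\phi(s)^M$. The formulas for $\Quo(\phi)$ and $\Rad(\phi)$ do not involve point maps, and they respect identities and composition. The three lemmas give bijections
\[\Hom_\G(\Quo(S),G)\cong\Hom_{\Sal}(S,S(G)),\qquad
\Hom_\G(G,\Rad(S))\cong\Hom_{\Sal}(S(G),S),\]
by composition with the projection $S\to\Quo(S)$ and the inclusion $\Rad(S)\to S$. They are natural in $G$ because composition of functions is associative. They are natural in $S$ because $\Quo(\phi)$ and $\Rad(\phi)$ were defined to commute with these projections and inclusions.
\end{proof}

\section{Adjacency algebras of association schemes}\label{sec:adjalg}

In this section, we read \eqref{eqn:key} as an equation between matrices. Let $\sigma_s$ be the $0$--$1$ matrix of the relation $s$. Since $\sigma_p\sigma_q=\sum_r a_{pq}^r\sigma_r$, these matrices are a basis of a unital complex algebra, the \emph{adjacency algebra} $\A(S)$. We also use the basis $e_s=\sigma_s/n_s$.

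\begin{lem}\label{lem:matrix}
Let $\phi:S\to T$ be admissible, and let $F$ be the $0$--$1$ matrix of its point map $f$, with rows indexed by $X$ and columns by $Y$. Then $e_sF=Fe_{\phi(s)}$ for all $s\in S$.
\end{lem}

\begin{proof}
Let $K=\ker\phi$. The $(x,y)$-entry of $\sigma_sF$ is $|xs\cap f^{-1}(y)|$, which is nonzero exactly on $sf$. If $x'$ lies in this intersection, then $f^{-1}(y)=x'K$, so the entry equals $c=\sum_{k\in K}a_{sk}^s$, independently of $x$ and $y$. On the other hand, $F\sigma_{\phi(s)}$ is the $0$--$1$ matrix of $f\phi(s)$. Hence \eqref{eqn:key} gives $\sigma_sF=cF\sigma_{\phi(s)}$, and comparing row sums gives $n_s=cn_{\phi(s)}$.
\end{proof}

\begin{prop}\label{prop:algebra}
For an admissible morphism $\phi:S\to T$, the linear map $\A(\phi):\A(S)\to\A(T)$ with $e_s\mapsto e_{\phi(s)}$, or equivalently $\sigma_s\mapsto(n_s/n_{\phi(s)})\sigma_{\phi(s)}$, is a homomorphism of unital algebras. This makes $\A$ a functor on $\Sa$ and on $\Sal$.
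\end{prop}

\begin{proof}
Write $\alpha=\A(\phi)$. Lemma \ref{lem:matrix} gives $mF=F\alpha(m)$ for all $m\in\A(S)$, so
\[F\alpha(mm')=mm'F=mF\alpha(m')=F\alpha(m)\alpha(m').\]
Thus $\alpha(mm')$ and $\alpha(m)\alpha(m')$ agree in row $f(x)$, for any $x\in X$. By \eqref{eqn:row}, one row of a matrix in $\A(T)$ displays all its coefficients, so these two matrices are equal. The remaining claims can be read off from the rule $e_s\mapsto e_{\phi(s)}$.
\end{proof}

\begin{rem}
Proposition \ref{prop:algebra} is \cite[Corollaries 6.4 and 6.6]{Fr}; for quotients by normal closed subsets it is due to Hanaki \cite[Theorem 3.4]{Han3}. The constant $c$ is computed as in \cite[Lemma 3.11]{Fr}. The use of $F$ is modelled on the characteristic matrix of an equitable partition \cite[Section 9.3]{GR}. Pulling functions back along the point map also appears in the work of Matsumoto, Ogawa and Okuda \cite{MOO}, who construct a contravariant functor for surjective morphisms.
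\end{rem}

\section{Hopf structures}\label{sec:Hopf}

We finish with the application to representations, \cite[Proposition 8.4 and Remark 8.5]{Fr}. If $T$ is thin, then $\sigma_t\sigma_u=\sigma_{tu}$, so $\A(T)$ is the group algebra of $T$. It is therefore a cocommutative Hopf algebra, with comultiplication $\Delta(\sigma_t)=\sigma_t\otimes\sigma_t$, counit $\varepsilon(\sigma_t)=1$ and antipode $\sigma_t\mapsto\sigma_{t^*}$.

\begin{prop}\label{prop:comodule}
Let $\phi$ be a morphism from $S$ to a thin scheme $T$. The linear map $\rho:\A(S)\to\A(T)\otimes\A(S)$ with $\rho(\sigma_s)=\sigma_{\phi(s)}\otimes\sigma_s$ makes $\A(S)$ a left $\A(T)$-comodule algebra.
\end{prop}

\begin{proof}
The map $\rho$ preserves the unit. Since $\phi$ is a grading,
\[\rho(\sigma_p\sigma_q)=\sum_{r\in pq}a_{pq}^r\,\sigma_{\phi(r)}\otimes\sigma_r
=\sigma_{\phi(p)}\sigma_{\phi(q)}\otimes\sigma_p\sigma_q=\rho(\sigma_p)\rho(\sigma_q).\]
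Both $(\mathrm{id}\otimes\rho)\circ\rho$ and $(\Delta\otimes\mathrm{id})\circ\rho$ send $\sigma_s$ to $\sigma_{\phi(s)}\otimes\sigma_{\phi(s)}\otimes\sigma_s$, and $(\varepsilon\otimes\mathrm{id})\circ\rho$ sends it to $1\otimes\sigma_s$.
\end{proof}

\begin{cor}
The group of virtual finite-dimensional $\A(S)$-modules is a module over the representation ring of $\Quo(S)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:comodule} to $S\to S\dm N$. For a representation $V$ of $\Quo(S)$ and an $\A(S)$-module $W$, it makes $V\otimes W$ an $\A(S)$-module by $\sigma_s(v\otimes w)=s^Nv\otimes\sigma_sw$. This operation respects direct sums in each variable, the trivial representation acts as the identity, and the standard isomorphism $(V\otimes V')\otimes W\cong V\otimes(V'\otimes W)$ commutes with each $\sigma_s$.
\end{proof}

Taking traces shows that $\sigma_s\mapsto\chi_V(s^N)\chi_W(\sigma_s)$ is a character of $S$, which is Hanaki's theorem \cite{Han2}. We claim no novelty for this section: the direct calculation in Proposition \ref{prop:comodule} is in essence his \cite[Proposition 3.1]{Han2}, which French replaces by an argument with products of schemes.

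\end{document}
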